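# A short proof that polynomially integrable magnetic billiards are disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhandari recently proved that a planar billiard in a strong constant magnetic field has a nonconstant first integral polynomial in the velocity only if the table is a disk. We give a short, self-contained proof based on one resultant and a comparison of two areas. The proof applies to every nonzero field strength and every $C^2$ simple closed boundary.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be the domain bounded by a regular $C^2$ simple closed curve $\gamma$. In a constant magnetic field $B\ne0$, a particle at $z\in\Omega$ with unit velocity $v$ obeys
$$\dot z=v,\qquad \dot v=iBv .$$
It moves along *Larmor circles* of radius $r=1/|B|$ and reflects specularly at $\gamma$. This is the magnetic billiard of Robnik and Berry [4].

Fix a connected open set $U\subset\Omega$ whose closure contains $\gamma$, such as $\Omega$ itself or a collar of $\gamma$. Let $\Phi(z,v)$ be a real function on $(U\cup\gamma)\times S^1$ that is a polynomial in the components of $v$, with coefficients smooth in $U$ and continuous on $U\cup\gamma$. We call $\Phi$ a *polynomial integral* if

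- **(i)** $\Phi$ is constant along the magnetic flow in $U$;
- **(ii)** for $z\in\gamma$, the value $\Phi(z,v)$ is unchanged when $v$ is reflected in the tangent line.

For a disk centered at $0$, the function $|z+iv/B|^2$ is such an integral.

**Theorem.** *Let $B\neq0$. If the magnetic billiard in $\Omega$ has a nonconstant polynomial integral, then $\gamma$ is a circle.*

### Previous results

Bialy and Mironov [2] treated convex tables in weak fields. Bialy, Mironov and Shalom [3] treated smooth tables in strong fields, meaning $r<r_0(\gamma)/2$, where $r_0(\gamma)$ is the maximal radius of an embedded tubular neighborhood of $\gamma$. Both papers show that a polynomial integral is a polynomial in the center of the Larmor circle, and that the parallel curves of $\gamma$ at distance $r$ lie on nonsingular affine algebraic curves. They deduce that, in these regimes, a noncircular table is polynomially integrable for at most finitely many field strengths.

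Bhandari [1, Theorem 1.1] removed the exceptional strong fields. He proved the Theorem for $C^\infty$ boundaries and $r<r_0(\gamma)/2$, with $U$ the collar of width $2r$. As far as we know, his is the only earlier proof. It takes as input the smoothness, polynomiality and nonsingularity theorems of [3]. It then continues two Fourier modes of the reflection law to the normalization of the complexified boundary and compares their expansions at the points at infinity.

### What is new

Our proof uses no result of [1], [2] or [3] as a black box. The simplification has three sources.

1. A short induction on Fourier coefficients proves polynomiality in the Larmor center (Step 1). It replaces the smoothness and polynomiality theorems of [3].
2. One resultant shows both that $\gamma$ is algebraic and that the two coordinates on its complexification cannot be large simultaneously (Step 4). The nonsingularity theorem, the analyticity of $\gamma$ and the second Fourier mode are not needed.
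3. A comparison of areas shows that the top Fourier coefficient has only one distinct root (Step 5). It replaces the normalization, the meromorphic continuation and the local expansions at infinity.

No step involves the size of $B$, so the Theorem also covers weak and intermediate fields. For smooth tables, this settles the question of exceptional field strengths raised in [2] and [3].

Several ideas are borrowed, and we reprove them. The center polynomial and identity (5) below come from [2, 3]. Identity (4), the winding count in Step 3, the plan of forcing the roots to coincide by looking at infinity, and Step 6 come from [1]. Step 1 adapts the classical argument that Killing tensors of the plane have polynomial coefficients. The area in Step 5 is the usual flat area of the differential $dz^m/f(z)$; see [5] for $m=2$.

Besides calculus and Cauchy's theorem, we use three textbook facts:

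- The tangent of a positively oriented simple closed curve turns through $2\pi$.
- Two polynomials in one variable with nonzero leading coefficients have a common root exactly when their Sylvester resultant vanishes. A common root makes the resultant vanish even if the leading coefficients are zero.
- If an irreducible $H\in\mathbb C[z,w]$ does not divide $G$, then $H$ and $G$ have finitely many common zeros (Bézout).

## 2. Proof of the Theorem

After a dilation and, if necessary, a reflection of the plane, we may assume $B=1$. We use $\zeta=iv$ in place of $v$. The flow becomes
$$\dot z=-i\zeta,\qquad \dot\zeta=i\zeta,$$
and the center of the Larmor circle is $z+\zeta$.

Parametrize $\gamma$ counterclockwise by arclength $s$, with unit tangent $t$, unit normal $n=it$ and curvature $\kappa$. The reflection $v\mapsto t^2/v$ becomes $\zeta\mapsto n^2/\zeta$.

### Step 1. The integral is a polynomial in the Larmor center

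Write $\Phi=\sum_k a_k(z)\zeta^k$, where $a_{-k}=\overline{a_k}$ and $a_k=0$ for $|k|>N$. Put $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. The derivative of $\Phi$ along the flow is
$$\dot\Phi=i\sum_k\bigl(ka_k+\bar\partial a_{k+1}-\partial a_{k-1}\bigr)\zeta^k. \tag{1}$$
So (i) says that, in $U$,
$$\partial a_{k-1}=ka_k+\bar\partial a_{k+1}\qquad(k\in\mathbb Z). \tag{2}$$

We claim that $\partial^ja_k=0$ whenever $k>N-j$. This holds for $j=0$, and applying $\partial^j$ to (2) gives the step from $j$ to $j+1$. Hence $\partial^{2N+1}a_k=0$ for all $k$. By conjugation, $\bar\partial^{\,2N+1}a_k=0$ for all $k$ as well. Thus all derivatives of $a_k$ of order $4N+1$ vanish. Since $U$ is connected, $a_k$ is a polynomial in $z,\bar z$ on $U$, and by continuity on $U\cup\gamma$.

These polynomials satisfy (2) on all of $\mathbb C$, so they extend $\Phi$ to a function that is constant along every complete Larmor circle. The states $(z,\zeta)$ and $(z+\zeta-1,1)$ lie on the same circle. Therefore $\Phi(z,\zeta)=P(z+\zeta)$, where $P(Z)=\Phi(Z-1,1)$ is a nonconstant real polynomial on the plane.

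Write $P(Z)=F(Z,\bar Z)$, where
$$F(Z,W)=\sum_{j,k=0}^m c_{jk}Z^jW^k,\qquad c_{kj}=\overline{c_{jk}},$$
and $m\ge1$ is as small as possible. Then
$$\Phi(z,\zeta)=F(z+\zeta,\ \bar z+\zeta^{-1}). \tag{3}$$
Define
$$f(z)=\sum_{j=0}^m c_{jm}z^j,\qquad g(w)=\sum_{k=0}^m c_{mk}w^k .$$
We have $g(\bar z)=\overline{f(z)}$, and these polynomials are nonzero by the minimality of $m$.

### Step 2. Two identities on the boundary

By (3), the coefficients of $\zeta^{-m}$ and $\zeta^m$ in $\Phi$ are $f(z)$ and $g(\bar z)$. Condition (ii) says that $\Phi(z,\zeta)=\Phi(z,n^2/\zeta)$ for $z\in\gamma$. Comparing the coefficients of $\zeta^{-m}$ gives
$$f(z)=n^{2m}g(\bar z)\qquad\text{on }\gamma. \tag{4}$$

Condition (ii) also says that $P(z+ne^{i\theta})$ is even in $\theta$. Differentiating at $\theta=0$ shows that the derivative of $P$ at $z+n$ in the direction $t$ is zero. The parallel curve $s\mapsto z+n$ has velocity $(1-\kappa)t$, so $P$ is constant along it. Thus, for some constant $h$,
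$$F(z+n,\ \bar z+n^{-1})=h\qquad\text{on }\gamma. \tag{5}$$

The rest of the proof uses only (4) and (5).

### Step 3. The degree of $f$ is $m$

Let $\alpha_1,\dots,\alpha_d$ be the roots of $f$, listed with multiplicity, so that $d\le m$. Away from these roots, (4) reads $f/\bar f=n^{2m}$. Hence $d\arg f=m\,d\arg n$ along $\gamma$, and integration gives
$$\sum_{j=1}^d\int_{\gamma\setminus\{\alpha_j\}}d\arg(z-\alpha_j)=2\pi m .$$

The $j$-th integral is the angle that $\gamma$ subtends at $\alpha_j$. It equals $2\pi$, $0$ or $\pi$ according as $\alpha_j$ lies inside, outside or on $\gamma$. For the last case, apply Cauchy's theorem to $1/(z-\alpha_j)$ on $\Omega$ minus a small disk about $\alpha_j$, and note that the arc of the small circle inside $\Omega$ has angle tending to $\pi$.

Each integral is therefore at most $2\pi$, so $d\geq m$. Hence $f$ and $g$ both have degree $m$, with the same real leading coefficient $\lambda=c_{mm}\ne0$.

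### Step 4. Eliminating the normal

In (4) and (5), replace $\bar z$ and $n$ by independent variables $w\in\mathbb C$ and $\nu\in\mathbb C\setminus\{0\}$:
$$g(w)\nu^{2m}=f(z),\qquad F(z+\nu,\ w+\nu^{-1})=h. \tag{6}$$

**Claim.** *There is a $K>0$ such that (6) has no solution with $|z|>K$ and $|w|>K$.*

Otherwise there is a sequence of solutions with $|z|,|w|\to\infty$. Write $\sim$ when a ratio tends to $1$ along this sequence. By Step 3, the first equation gives $|\nu|^2\sim|z/w|$. Therefore
$$\Bigl|\frac{\nu}{z}\Bigr|\sim|zw|^{-1/2}\to0,\qquad \Bigl|\frac{\nu^{-1}}{w}\Bigr|\sim|zw|^{-1/2}\to0 .$$
So $Z=z+\nu$ and $W=w+\nu^{-1}$ both tend to infinity. Since $F$ has degree $m$ in each variable, $F(Z,W)\sim\lambda Z^mW^m\to\infty$. This contradicts the second equation and proves the claim.

Enlarge $K$ so that it exceeds the moduli of all roots of $f$ and $g$. The expressions
$$g(w)\nu^{2m}-f(z)\qquad\text{and}\qquad \nu^m\bigl(F(z+\nu,\,w+\nu^{-1})-h\bigr)$$
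are polynomials in $z,w,\nu$. Each has degree $2m$ in $\nu$, with leading coefficient $g(w)$. Let $R\in\mathbb C[z,w]$ be their resultant with respect to $\nu$.

If $|z|,|w|>K$, then $g(w)\neq0$, and $\nu=0$ is not a root of the first polynomial. So the claim gives
$$R(z,w)\neq0\qquad\text{whenever }|z|>K\text{ and }|w|>K. \tag{7}$$
In particular, $R$ is not the zero polynomial. On the other hand, $R(z,\bar z)=0$ for $z\in\gamma$, because $\nu=n$ is then a common root.

### Step 5. Comparing areas: $f$ has a root of multiplicity $m$

The irreducible factors of $R$, evaluated at $(z,\bar z)$, vanish on finitely many closed sets that cover $\gamma$. One of these sets contains an arc. Let $H$ be the corresponding factor. It depends on both variables, since $z$ and $\bar z$ each take infinitely many values on the arc.

Differentiating $H(z,\bar z)=0$ along the arc gives $H_zt+H_w\bar t=0$, that is, $H_w=n^2H_z$. By (4),
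$$f(z)H_z^m=g(w)H_w^m \tag{8}$$
at the points $(z,\bar z)$ of the arc. By Bézout's theorem, (8) holds on the whole complex curve $\{H=0\}$.

The polynomial $H$ divides none of $f(z)$, $g(w)$, $H_z$, $H_w$. Remove their finitely many zeros from $\{H=0\}$, and call the remaining set $C$. Both $z$ and $w$ are local holomorphic coordinates on $C$. The function $z$ takes all but finitely many complex values on $C$, and $w$ takes each value at most $\deg H$ times.

Since $dw/dz=-H_z/H_w$, equation (8) gives $|dw/dz|^2=|g(w)/f(z)|^{2/m}$. Writing $dA$ for Euclidean area, we obtain an equality of area elements on $C$:
$$\frac{dA(z)}{|f(z)|^{2/m}}=\frac{dA(w)}{|g(w)|^{2/m}} .$$
Integrate this over the part of $C$ where $|z|>K$. By (7), we have $|w|\le K$ there. The change of variables formula gives
$$\int_{|z|>K}\frac{dA(z)}{|f(z)|^{2/m}}\ \le\ (\deg H)\int_{|w|\le K}\frac{dA(w)}{|g(w)|^{2/m}} .$$

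The left side is infinite, because its integrand is comparable to $|z|^{-2}$. So the right side is infinite too. Near a root $\beta$ of $g$ of multiplicity $\mu$, the integrand on the right is comparable to $|w-\beta|^{-2\mu/m}$, which is integrable if $\mu<m$. Hence $g$ has a root of multiplicity $m$. Conjugating, we get
$$f(z)=\lambda(z-\alpha)^m\qquad\text{for some }\alpha\in\mathbb C .$$

### Step 6. The boundary is a circle

On the connected set $\gamma\setminus\{\alpha\}$, consider the continuous function
$$\eta=\frac{z-\alpha}{n\,|z-\alpha|}.$$
Identity (4) now says that $\eta^{2m}=1$, so $\eta$ is constant. Hence
$$\frac{d}{ds}|z-\alpha|=\operatorname{Re}\frac{\bar t\,(z-\alpha)}{|z-\alpha|}=\operatorname{Re}(i\eta)$$
is constant as well. It vanishes at a point of $\gamma$ farthest from $\alpha$, so it vanishes identically. Thus $|z-\alpha|$ is constant on $\gamma\setminus\{\alpha\}$, and by continuity on $\gamma$. A simple closed curve contained in a circle is that circle. $\blacksquare$

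## 3. Remarks on the hypotheses

**The strong-field theorem of [1].** In that theorem $r<r_0(\gamma)/2$, and the coefficients of $\Phi$ are smooth on the closure of the annulus
$$U=\{z\in\Omega:\operatorname{dist}(z,\gamma)<2r\}.$$
The definition of an integral in [1] follows [3, Definition 2.2], which asks for invariance only along Larmor arcs that start on $\gamma$ with inward velocity. We check that this already implies (i).

Let $z\in U$. Some point outside $\overline\Omega$ lies at distance less than $2r$ from $z$, so some circle of radius $r$ passes through both points. Hence the Larmor circle through $(z,v)$ leaves $\overline\Omega$ for a nonempty open set of directions $v$. Such a circle is nowhere tangent to $\gamma$, because a tangent circle of radius $r<r_0(\gamma)$ stays on one side of $\gamma$. Following it backwards from $z$, we see that $(z,v)$ lies on an arc that starts on $\gamma$ with inward velocity. So $\dot\Phi(z,v)=0$ for these $v$. By (1), $\dot\Phi(z,\cdot)$ is a trigonometric polynomial, and therefore it vanishes for all $v$.

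The Theorem thus contains [1, Theorem 1.1] in full. If complex-valued integrals are allowed, apply it to the real or imaginary part.

**Continuous coefficients.** The Theorem remains true if the coefficients of $\Phi$ are merely continuous on $U\cup\gamma$, as in [2]. Condition (i) then gives (2) in the sense of distributions, and the induction in Step 1 is unchanged. On a connected open set, a distribution whose derivatives of some fixed order all vanish is a polynomial, so the rest of the proof applies as written.

## References

[1] D. Bhandari, *Polynomial rigidity of strong-field magnetic billiards*, arXiv:2609.18937 (2026).

[2] M. Bialy and A. E. Mironov, *Algebraic non-integrability of magnetic billiards*, J. Phys. A **49** (2016), no. 45, 455101; arXiv:1605.03372.

[3] M. Bialy, A. E. Mironov and L. Shalom, *Magnetic billiards: non-integrability for strong magnetic field; Gutkin type examples*, J. Geom. Phys. **154** (2020), 103716; arXiv:2001.02119.

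[4] M. Robnik and M. V. Berry, *Classical billiards in magnetic fields*, J. Phys. A **18** (1985), no. 9, 1361–1378.

[5] K. Strebel, *Quadratic Differentials*, Springer, Berlin, 1984.
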